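\documentclass[11pt]{article}
\usepackage{amsmath,bm}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\PB}{\mathrm{PB}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dd}{\mathrm{d}}

\title{Angular ordering in Parton Branching TMDs at all logarithmic orders\\ and the DY transverse momentum spectrum at N$^3$LL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the angular-ordered parton branching (PB) equation for transverse momentum dependent (TMD) parton distributions at leading power, and compare the full solution with the Collins-Soper-Sterman (CSS) result.

We show that with the strict ordering relation $q_\perp=(1-z)\mu'$ no choice of splitting kernels gives TMDs of next-to-next-to-leading logarithmic (NNLL) accuracy. The obstruction is a single two-loop constant, $2\zeta_2\beta_0C_F$.

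We remove it by an $O(\alpha_s)$ correction to the recoil. There is then a unique set of kernels for which the PB TMDs of all flavours reproduce the CSS ones at every logarithmic order. We give the kernels needed for the Drell-Yan (DY) transverse momentum spectrum at N$^3$LL.
\end{abstract}

\section{Why go beyond the Sudakov form factor?}

The DY spectrum at small transverse momentum is described by TMD factorization \cite{CSS,CR}. The PB method \cite{PB} generates the required TMDs by a sequence of angular-ordered branchings \cite{CMW}, which makes them suitable for event generators. In \cite{Dyn,Lelek19} the PB equation with a dynamical soft gluon resolution scale was related to the Catani-Marchesini-Webber (CMW) equation, compared with the single-emission approach of Kimber, Martin, Ryskin and Watt, and applied to $Z$ production.

Later work addressed its logarithmic accuracy. The PB and CSS Sudakov form factors agree at next-to-leading logarithmic order \cite{vK}. The best result so far \cite{NNLL,Lelek24,BHL} extends this to the NNLL Sudakov coefficients by means of the soft gluon coupling of \cite{BEM,CdFG}. That comparison leaves out the coefficients which match the TMDs onto collinear distributions. From NNLL on, however, terms can be moved between these coefficients and the form factor \cite{Scheme}, so agreement of the form factors does not decide the accuracy of the TMD. A transformation between the two kinds of TMD was studied in \cite{BM}.

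Here we compute the whole PB TMD. We find that the equation of \cite{Dyn,Lelek19} cannot reach NNLL (Sec.~\ref{sec:nogo}), that one correction to the ordering relation makes it exact to all logarithmic orders (Sec.~\ref{sec:all}), and we work out the N$^3$LL case (Sec.~\ref{sec:n3ll}). The resummed spectrum itself is known at this order, also in a form evaluated by Monte Carlo in momentum space \cite{Bizon}. The new point is that it follows from a single momentum-conserving branching equation.

Several ingredients are borrowed. Angular-ordered equations were written in impact parameter space in \cite{Kw}, and Bessel moments are a standard tool of resummation \cite{Bozzi}. Factorization schemes adapted to a shower and normalized by the momentum sum rule appear in \cite{Krk}. Our recoil correction is an initial-state relative of the kinematic drifts used in NNLL final-state showers \cite{PanScales}.

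\section{Angular ordering and recoil in PB}

We consider the evolution equation
\begin{align}
\widetilde A_i(x,{\bm k},\mu^2)&=\Delta_i(\mu^2,\mu_0^2)\,\widetilde A_i(x,{\bm k},\mu_0^2)
+\sum_j\int_{\mu_0<\mu'<\mu}\frac{\dd^2{\bm\mu}'}{\pi\mu'^2}\,\Delta_i(\mu^2,\mu'^2)\int_x^{1-q_0/\mu'}\!\dd z\,R_{ij}(z,a(m))\nonumber\\
&\quad\times\Big[(1-p_j)\,\widetilde A_j\Big(\frac xz,{\bm k}+{\bm m},\mu'^2\Big)+p_j\,\widetilde A_j\Big(\frac xz,{\bm k}+\rho\,{\bm m},\mu'^2\Big)\Big],
\label{eq:PB}
\end{align}
where $\widetilde A_i$ is the momentum-weighted TMD of flavour $i$, ${\bm m}=(1-z){\bm\mu}'$, $a=\alpha_s/4\pi$, and $R_{ij}$ are the real-emission kernels. The Sudakov form factor is
\[
\Delta_j(\mu^2,\mu_0^2)=\exp\Big[-\sum_i\int_{\mu_0^2}^{\mu^2}\frac{\dd\mu'^2}{\mu'^2}\int_0^{1-q_0/\mu'}\dd z\,z\,R_{ij}(z,a(m))\Big].
\]
The resolution parameter $q_0$ and the intrinsic transverse momentum are at most of order $\mu_0$.

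For $p_j=0$ this is the equation of \cite{Dyn,Lelek19}, and we speak of \emph{strict} angular ordering. In general, with a probability $p_j=p_j(a(m))=O(a)$, the recoil is stretched by a fixed factor $\rho>1$. We write $\ell=\ln\rho^2$. The stretch does not enter the form factor, and it drops out of the integrated TMDs (iTMDs), whose equation keeps the CMW form.

We work with $n_f$ massless flavours, order by order in $a$ and with all logarithms kept. The coefficient of $a^n$ in $X$ is $X^{(n)}$. On functions of the coupling we use
\[
\partial=-(\beta_0a^2+\beta_1a^3+\dots)\,\frac{\dd}{\dd a},\qquad \beta_0=\tfrac{11}{3}C_A-\tfrac23n_f ,
\]
so that $X(a(\mu e^{t/2}))=e^{t\partial}X(a(\mu))$. We also set $y=1-z$ and $\lambda=-\ln y^2$.

The allowed kernels are flavour symmetric and have the form
\begin{equation}
R_{ij}(z,a)=\delta_{ij}\,\frac{k_i(a)}{1-z}+\text{regular}.
\label{eq:class}
\end{equation}
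We call a function $\varphi(z)$ on $(0,1)$ \emph{regular} if its Mellin transform $\varphi(N)=\int_0^1\dd z\,z^{N-1}\varphi(z)$ obeys
\begin{equation}
\int\dd\nu\,(1+\nu^2)^\tau\,|\varphi(N_0+i\nu)|^2<\infty\qquad\text{for all }N_0>1,\ \tau<\tfrac12 .
\label{eq:reg}
\end{equation}
This is the squared Sobolev norm $\|z^{N_0}\varphi\|_\tau^2$ in the variable $\ln z$. It allows any powers of $\ln(1-z)$ at $z\to1$, and $1/z$ times any powers of $\ln z$ at $z\to0$. The class (\ref{eq:class}) thus contains the $\overline{\rm MS}$ kernels, with any redefinition of the coupling.

A regular $\varphi(N)$ is bounded for ${\rm Re}\,N\ge N_0$ and vanishes as $N\to+\infty$. It stays regular when multiplied by an analytic function that grows more slowly than every power of $N$. The sign $\simeq$ will denote equality up to a regular matrix.

Define $\cA(N,b,\mu)=\int\dd x\,x^{N-2}\int(\dd^2{\bm k}/\pi)\,e^{i{\bm b}\cdot{\bm k}}\widetilde A$, a vector in flavour space. Then eq.~(\ref{eq:PB}) becomes $\dd\cA/\dd\ln\mu^2=G\cA$, with
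\begin{equation}
G=\int_{q_0/\mu}^1\dd y\,\Big[\,r\,\cJ+\frac ky\,(\cJ-1)-v\,\Big],\qquad
\cJ=(1-p)J_0(bm)+p\,J_0(\rho bm).
\label{eq:G}
\end{equation}
Here $m=y\mu$, all couplings are taken at $m$, and
\[
r=z^{N-1}R-\frac ky,\qquad v_j=\sum_i r_{ij}\big|_{N=2}.
\]
The matrices $k$, $p$ and $v$ are diagonal. At $b=0$ and $q_0/\mu\to0$ we obtain the kernel of the iTMDs $f^\PB$,
\begin{equation}
P^\PB=\int_0^1\dd y\,e^{-\lambda\partial}r+d,\qquad d=-\int_0^1\dd y\,e^{-\lambda\partial}v .
\label{eq:PPB}
\end{equation}
It conserves momentum, $\sum_iP^\PB_{ij}(N=2)=0$, for any $R$.

\section{TMDs in CSS}

We use two published results. The first is the solution of the CSS equations at small $b$ \cite{CSS,CR}. Let $F$ be the unpolarized TMD with rapidity scale $\zeta=\mu^2$, and let $\mu_b=2e^{-\gamma_E}/b$. Up to power corrections,
\begin{equation}
F=S[A,g]\;\cC(N,a(\mu_b))\,f(N,\mu_b),\qquad
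\ln S[A,g]=\int_{\mu_b^2}^{\mu^2}\frac{\dd q^2}{q^2}\Big[g(a(q))-\frac12A(a(q))\ln\frac{\mu^2}{q^2}\Big].
\label{eq:CSS}
\end{equation}
The $\overline{\rm MS}$ distributions $f$ obey $\dd f/\dd\ln\mu^2=Pf$, and $\cC=1+O(a)$ is the matrix of matching coefficients. The diagonal matrices $A$ and $g$ are
\[
A=\Gamma+\partial K,\qquad g=\tfrac12(\gamma+K).
\]
Here $\Gamma_i=4C_ia+\dots$ is the cusp anomalous dimension, with $C_i=C_F$ or $C_A$. The function $K$ is the Collins-Soper kernel $\partial\ln F/\partial\ln\sqrt\zeta$ at $\mu=\mu_b$, and $\gamma$ is $\partial\ln F/\partial\ln\mu$ at $\zeta=\mu^2$.

The second is the threshold behaviour of $P$ \cite{Korch} and of $\cC$ \cite{Billis,delRio}. With $\bar N=Ne^{\gamma_E}$,
\begin{equation}
P\simeq-\Gamma\ln\bar N+B,\qquad \cC\simeq\exp(-K\ln\bar N+c),
\label{eq:thr}
\end{equation}
where $B(a)$ and $c(a)$ are diagonal. The remainders are suppressed by a power of $1-z$ up to logarithms and have the usual behaviour at small $z$, so they are regular. These all-order statements have been checked explicitly through three loops, which covers everything used at N$^3$LL.

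It follows that
\begin{equation}
W\equiv(\partial\cC+\cC P)\,\cC^{-1}-g\simeq-A\ln\bar N+E,\qquad E=B+\partial c-g .
\label{eq:W}
\end{equation}
In the notation of \cite{LiZhu} one has $2B-\gamma=\gamma_s$, $K=\gamma_r$ and $2c=c^\perp$, so $2E=\gamma_s-\gamma_r+\partial c^\perp$. The values listed there give $E^{(1)}=0$ and
\begin{equation}
E^{(2)}_i=2\zeta_2\beta_0C_i,\qquad
E^{(3)}_i=C_i\big[2\zeta_2\beta_1+4\zeta_2\beta_0X+4\zeta_3\beta_0^2-41\zeta_4\beta_0C_A\big],
\label{eq:E}
\end{equation}
with $X=(67C_A-10n_f)/9$.

\section{Mapping branching scales to impact parameter}
\label{sec:sol}

We now bring the solution of eq.~(\ref{eq:PB}) to the form (\ref{eq:CSS}), for any kernel in the class (\ref{eq:class}). We first set $q_0=0$ in $G$ and restore it below. Let $s=\ln(\mu^2/\mu_b^2)$ and $\sigma=\ln(m^2/\mu_b^2)=s-\lambda$.

The Mellin transform of the Bessel function is $\int\dd\sigma\,e^{u\sigma}J_0(bm)=\Phi(u)/u$ for $0<{\rm Re}\,u<1/4$, where
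\[
\Phi(u)=e^{2\gamma_Eu}\,\frac{\Gamma(1+u)}{\Gamma(1-u)}=1-\tfrac23\zeta_3u^3+\dots,\qquad \Phi(u)\Phi(-u)=1 .
\]
Hence, for any series $\varphi(a)$,
\begin{equation}
\int\dd\sigma\,\varphi(a(m))\,[\cJ-\Theta(-\sigma)]=\psi_1(\partial)\,\varphi+\psi_2(\partial)\,(\varphi p),
\label{eq:mom}
\end{equation}
where $\psi_1=(\Phi-1)/u$, $\psi_2=\Phi\,(e^{-\ell u}-1)/u$, and the right-hand side is taken at $\mu_b$. An extra factor $\sigma$ under the integral replaces $\psi_{1,2}$ by their derivatives. Acting with $\partial$ on eq.~(\ref{eq:mom}) gives $\langle\varphi\rangle-\varphi$, where
\[
\langle\varphi\rangle\equiv\Phi(\partial)\big[\varphi+(e^{-\ell\partial}-1)(\varphi p)\big].
\]

Put $w(\sigma)=k\,[\cJ-\Theta(-\sigma)]$ and $w_n=\int\dd\sigma\,\sigma^nw$. Since $\dd y/y=\dd\sigma/2$, eq.~(\ref{eq:G}) can be written exactly as
\begin{align}
G&=\Theta(-s)\,P^\PB+\Theta(s)\,G_++\delta G,\qquad
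G_+=d(a(\mu))+\frac12w_0-\frac12\int_0^s\dd\sigma\,k,\nonumber\\
\delta G&=\int_0^1\dd y\;r\,[\cJ-\Theta(-s)]+\frac12\Big[\int_{-\infty}^s\dd\sigma\,w-\Theta(s)\,w_0\Big].
\label{eq:split}
\end{align}
Let $U(s)$ solve the evolution with $\delta G$ omitted and $U(0)=1$. For $s<0$ it is the collinear evolution operator. For $s>0$, using $\partial w_0=\langle k\rangle-k$, it equals $S[A^\PB,g^\PB]$ with
\begin{equation}
A^\PB=\langle k\rangle,\qquad g^\PB=d+\tfrac12w_0 .
\label{eq:APB}
\end{equation}
The effect of $\delta G$ is contained in the ordered exponential
\begin{equation}
M(N,a(\mu_b))={\rm T}\exp\int_{-\infty}^{\infty}\dd s\;U^{-1}\,\delta G\;U .
\label{eq:M}
\end{equation}

\paragraph{Convergence.}
At each order in $a(\mu_b)$ the running coupling produces only polynomials in $s$ and $\lambda$. There are three contributions to $\delta G$, and each decays like $e^{-\delta|s|}$ for some $\delta>0$.

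(i) The last term in eq.~(\ref{eq:split}) is diagonal and independent of $N$. It decays because $w(\sigma)$ does.

(ii) The part $k(z^{N-1}-1)/y$ of $r$ is diagonal. For any small $\eta>0$ we have $|z^{N-1}-1|\le C(|N|y)^\eta$. Combine this with $|J_0(x)|\le Cx^{-\eta/2}$ for $s>0$, and with $|J_0(x)-1|\le x^2/4$ for $s<0$. The contribution is then $O(|N|^\eta e^{-\delta|s|})$.

(iii) The regular part of $R$ is multiplied by powers of $\lambda$, and by $J_0(\Lambda y)$ for $s>0$ or $J_0(\Lambda y)-1$ for $s<0$, with $\Lambda=b\mu$ or $\rho b\mu$. We use the product inequality \cite{Sobolev}
\[
\|\varphi_1\varphi_2\|_\tau\le C\|\varphi_1\|_{\tau'}\|\varphi_2\|_{\tau'},\qquad 0\le\tau<2\tau'-\tfrac12,\quad \tau'<\tfrac12 .
\]
The function $z^\eta\lambda$ has finite norm for every $\tau'<1/2$, so factors of $\lambda$ preserve regularity. For large $\Lambda$ the function $z^\eta J_0(\Lambda y)$, continued evenly in $\ln z$, has squared norms $O(\Lambda^{-1}\ln\Lambda)$ at $\tau'=0$ and $O(\Lambda\ln\Lambda)$ at $\tau'=1$. By interpolation its norm is $O(\Lambda^{\tau'-1/2}\sqrt{\ln\Lambda})$. For small $\Lambda$ the norm of $z^\eta[J_0(\Lambda y)-1]$ is $O(\Lambda^2)$. This contribution is therefore regular, and each of its norms (\ref{eq:reg}) decays exponentially in $|s|$.

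At each order $U^{\pm1}$ is a polynomial in $s$ on either half-line. Its coefficients are sums of regular matrices and of diagonal matrices growing more slowly than any power of $N$. Thus every term of eq.~(\ref{eq:M}) converges absolutely, and every term with at least one regular factor is regular. The other terms are diagonal and exponentiate:
\begin{equation}
M\simeq\exp\int\dd s\,\delta G .
\label{eq:Mexp}
\end{equation}
In a flavour non-singlet channel all factors commute and eq.~(\ref{eq:Mexp}) is an equality.

\paragraph{The resolution scale.}
Split the evolution at $\mu_1=\sqrt{\mu_0\mu_b}$. Below $\mu_1$ we have $\cJ=1+O(b\mu_0)$, so the TMD equals the iTMD up to a power correction, whatever the value of $q_0$. Above $\mu_1$ the region $y<q_0/\mu$ contributes $O((q_0/\mu)^\delta)+O(b^2q_0^2)$ to $G$, up to logarithms. Extending the integral in eq.~(\ref{eq:M}) from the interval $(\mu_1,\mu)$ to all scales also costs only powers. We conclude that
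\begin{equation}
\cA=S[A^\PB,g^\PB]\;M(N,a(\mu_b))\,f^\PB(N,\mu_b).
\label{eq:sol}
\end{equation}
Here and below, ``up to power corrections'' is understood: at each order in $a$ we neglect positive powers of $b\mu_0$ and $1/(b\mu)$, multiplied by logarithms.

\paragraph{Large $N$.}
From eqs.~(\ref{eq:mom}) and (\ref{eq:split}),
\begin{equation}
\int\dd s\,\delta G=\int_0^1\dd y\,\Big[\psi_1(\partial)r+\psi_2(\partial)(rp)+\frac{1-e^{-\lambda\partial}}{\partial}\,r\Big]-\frac12w_1 .
\label{eq:intG}
\end{equation}
Apply $\partial$ and add $P^\PB-g^\PB$. With eq.~(\ref{eq:Mexp}) this gives the counterpart of eq.~(\ref{eq:W}),
\begin{equation}
W^\PB\equiv(\partial M+MP^\PB)M^{-1}-g^\PB\simeq\int_0^1\dd y\,\langle r\rangle+E^\PB\simeq-A^\PB\ln\bar N+E^\PB .
\label{eq:WPB}
\end{equation}
The first $\simeq$ is an equality in non-singlet channels. The constant is $E^\PB=-\frac12(w_0+\partial w_1)$. Evaluating it with eq.~(\ref{eq:mom}), we find
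\begin{equation}
E^\PB=\frac\ell2\,\Phi(\partial)\,e^{-\ell\partial}(kp)-\frac12\,\frac{\Phi'(\partial)}{\Phi(\partial)}\,A^\PB .
\label{eq:EPB}
\end{equation}
It does not depend on the regular part of the kernel.

\section{Strict vs corrected angular ordering}
\label{sec:nogo}

\emph{With strict angular ordering, no kernel of the form (\ref{eq:class}) gives the quark TMD at NNLL. This remains true for any starting distribution, any $b$-independent normalization factor, even one depending on $N$, and any constant rescaling $\mu\to\xi\mu$.}

To see this, take a non-singlet channel and differentiate eq.~(\ref{eq:CSS}) at fixed $\mu$:
\begin{equation}
\frac{\dd\ln F}{\dd\ln\mu_b^2}=\frac12A(a(\mu_b))\ln\frac{\mu^2}{\mu_b^2}+W(N,a(\mu_b)).
\label{eq:slope}
\end{equation}
By eq.~(\ref{eq:sol}) the same holds for $\cA$ with $A^\PB$ and $W^\PB$. The starting distribution and the normalization have dropped out. NNLL accuracy requires, in particular, that the two expressions agree through $O(a^2)$.

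The terms with $\ln\mu^2$ force $A^\PB=A$ to this order. We can then let $N\to\infty$ in the rest, which leaves
\[
E=E^\PB+A\ln\xi+O(a^3).
\]
For $p=0$, eq.~(\ref{eq:EPB}) gives $E^\PB=\zeta_3\partial^2A^\PB+\dots=O(a^3)$. The first order then requires $\xi=1$, and the second requires $E^{(2)}=0$. This contradicts eq.~(\ref{eq:E}) and proves the statement.

For the two-loop $\overline{\rm MS}$ kernels with the soft gluon coupling, as used in \cite{NNLL,BHL}, the mismatch can be given at any $N$. With $\cC^{(1)}_{qq}=2C_F/[N(N+1)]-\zeta_2C_F$, eqs.~(\ref{eq:W}) and (\ref{eq:WPB}) give at NNLL
\begin{equation}
\frac{F}{\cA}\propto1-2C_F\,a(\mu_b)\Big[\zeta_2-\frac1{N(N+1)}\Big]
\label{eq:mismatch}
\end{equation}
in non-singlet channels, with a $b$-independent proportionality factor. At large $N$ the correction is $-0.35\,\alpha_s(\mu_b)$ for each quark. This does not conflict with the form factor coefficients of \cite{NNLL}. It is the NNLL term which the form factor alone does not control.

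The second term in the bracket can be removed by changing the kernel, but the first cannot. By eq.~(\ref{eq:EPB}) it is removed by $\ell p^{(1)}=\zeta_2\beta_0$. The ordering relation must therefore hold on average in the corrected form
\begin{equation}
\overline{\ln\frac{q_\perp^2}{(1-z)^2\mu'^2}}=\frac{\pi\beta_0}{24}\,\alpha_s+O(\alpha_s^2),
\label{eq:drift}
\end{equation}
where the bar denotes the average over the two recoils. This value is independent of $\rho$ and of the flavour. Physically, a correlated group of soft partons has a non-zero mass, so its rapidity is set by its transverse mass and its recoil by its transverse momentum \cite{BEM,CdFG}. Strict ordering identifies the two.

\section{PB vs CSS at all orders}
\label{sec:all}

\emph{Given eqs.~(\ref{eq:CSS}) and (\ref{eq:thr}), for every fixed $\rho>1$ there are series $R_{ij}(z,a)$ of the form (\ref{eq:class}), $p_i(a)=O(a)$ and $h_i(a)=1+O(a)$, and a scheme transformation $f^\PB=Zf$ with $Z=1+O(a)$, such that the solution of eq.~(\ref{eq:PB}) obeys}
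\begin{equation}
F_i(N,b,\mu)=h_i(a(\mu))\;\cA_i(N,b,\mu)
\label{eq:main}
\end{equation}
\emph{for all flavours and to all orders, up to power corrections. They are unique if $Z$ preserves the momentum sum rule.}

The factors $h_i$ do not depend on $N$ or $b$, so the same relation connects the distributions in $x$ and $\bm k$. The proof has three steps.

\paragraph{Soft terms.}
We impose $A^\PB=A$ and $E^\PB=E$. By eqs.~(\ref{eq:APB}) and (\ref{eq:EPB}) these conditions are linear in $k$ and $kp$. Their unique solution is
\begin{equation}
k=\Phi(-\partial)A+\frac{e^{\ell\partial}-1}{\ell}\,Y,\qquad kp=\frac{e^{\ell\partial}}{\ell}\,Y,\qquad
Y=\Phi(-\partial)\Big[2E+\frac{\Phi'(\partial)}{\Phi(\partial)}A\Big].
\label{eq:kp}
\end{equation}
Since $Y=O(a^2)$, we have $p=O(a)$.

\paragraph{Scheme.}
For any choice of the regular part of $R$, define
\begin{equation}
h_j=\frac{\sum_i(M^{-1})_{ij}}{\sum_i(\cC^{-1})_{ij}}\bigg|_{N=2},\qquad
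Z=M^{-1}h^{-1}\cC,\qquad P^Z=(\partial Z+ZP)Z^{-1}.
\label{eq:hZ}
\end{equation}
This $h$ is the only diagonal matrix for which $\sum_iZ_{ij}(2)=1$. The kernel $P^Z$ governs the evolution of $Zf$, and therefore conserves momentum. The large-$N$ terms in eqs.~(\ref{eq:W}) and (\ref{eq:WPB}) are equal by the first step, so
\begin{equation}
P^Z-P^\PB\simeq g-g^\PB-\partial\ln h .
\label{eq:diff}
\end{equation}
The right-hand side is diagonal and independent of $N$. All plus distributions have thus cancelled in the difference.

\paragraph{Regular terms.}
Suppose that $R^{(1)},\dots,R^{(n)}$ have been chosen so that $P^Z=P^\PB$ through order $a^n$. For $n=0$ there is nothing to choose. These kernels fix $M$, $h$ and $Z$ through order $a^n$. They then fix $P^Z$ through order $a^{n+1}$, because both $\partial$ and the commutator with $P$ raise the order by one.

The regular part of $R^{(n+1)}$, on the other hand, enters $P^{\PB(n+1)}$ additively, together with its contribution to the diagonal constant $d^{(n+1)}$. By eq.~(\ref{eq:diff}) there is exactly one choice of it that cancels the regular part of $P^Z-P^\PB$ at this order. What is left is a diagonal constant matrix. Its column sums vanish, since both kernels conserve momentum, so it is zero.

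By induction $P^Z=P^\PB$ to all orders. Hence $f^\PB=Zf$ holds at all large scales if the starting distribution is chosen so that it holds at one scale $\mu\ge\mu_b$. The limit $N\to\infty$ of eq.~(\ref{eq:diff}) now gives $g=g^\PB+\partial\ln h$, which means
\[
S[A,g]=h(a(\mu))\,S[A^\PB,g^\PB]\,h^{-1}(a(\mu_b)).
\]
Inserting this and $h^{-1}\cC=MZ$ into eq.~(\ref{eq:CSS}), and comparing with eq.~(\ref{eq:sol}), we obtain eq.~(\ref{eq:main}).

Conversely, assume eq.~(\ref{eq:main}). Its dependence on $\mu$ forces $A^\PB=A$ and $g=g^\PB+\partial\ln h$. The remaining factors give $hMZ=\cC$, and hence $P^\PB=P^Z$. The limit of large $N$ then gives $E^\PB=E$. Every choice made above was therefore forced, which proves uniqueness.

\section{Kernels for the DY spectrum at N$^3$LL}
\label{sec:n3ll}

At small $q_\perp$ the DY cross section is a hard factor $H$ times the convolution of two TMDs at $\mu=Q$ \cite{CR}. By eq.~(\ref{eq:main}) one obtains it from the PB TMDs with the single replacement $H\to Hh_q^2$. N$^3$LL accuracy requires $A$ through $a^4$, $g$ and $P$ through $a^3$, and $\cC$ and $H$ through $a^2$, with four-loop running of the coupling. All of these are known \cite{LiZhu,Cusp,MVV,ESV}. In PB terms we need $k$ through $a^4$, $R$ through $a^3$, and $p$, $h$, $Z$ through $a^2$.

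\paragraph{Soft terms.}
Expanding eq.~(\ref{eq:kp}) gives $k^{(1)}=\Gamma^{(1)}$, $k^{(2)}=\Gamma^{(2)}$ and
\begin{align}
k^{(3)}_i&=A^{(3)}_i-8\zeta_2\beta_0^2C_i,\label{eq:k3}\\
k^{(4)}_i&=A^{(4)}_i+32\zeta_3\beta_0^3C_i-(4\beta_1-6\ell\beta_0^2)E^{(2)}_i-6\beta_0E^{(3)}_i,\\
\ell p^{(1)}&=\zeta_2\beta_0,\\
\ell p^{(2)}&=\zeta_2\beta_1+\zeta_2\beta_0X-\tfrac{31}{2}\zeta_4\beta_0C_A-2(\zeta_3+\ell\zeta_2)\beta_0^2 .
\end{align}
Eq.~(\ref{eq:k3}) provides an independent check. It equals the third-order soft gluon coupling at fixed transverse \emph{mass}, obtained in \cite{CdFG} from correlated soft emission, whereas $A^{(3)}$ is the coupling at fixed transverse momentum. This is what the interpretation of $m$ as a transverse mass predicts.

For $\rho=2$ and $n_f=5$ we have $p=0.72\,\alpha_s+\dots$. The form $p=ap^{(1)}/(1-ap^{(2)}/p^{(1)})$ is equally accurate, and lies between $0$ and $0.23$ for every positive coupling.

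\paragraph{Matching coefficients.}
Eqs.~(\ref{eq:M}) and (\ref{eq:intG}) give
\begin{align}
M^{(1)}&=\int_0^1\dd y\,\lambda\,r^{(1)},\nonumber\\
M^{(2)}&=\frac12\big(M^{(1)}\big)^2+\int_0^1\dd y\Big[\lambda r^{(2)}+\beta_0\Big(\frac{\lambda^2}2-\zeta_2\Big)r^{(1)}\Big]
-\beta_0k^{(1)}\Big(\frac{2\zeta_3}3+\frac{\ell\zeta_2}4\Big)+\mathcal Q .
\label{eq:M2}
\end{align}
The commutator term $\mathcal Q$ contributes only in the singlet sector. With $r$, $d$ and $k$ taken at first order, it is
\begin{equation}
\mathcal Q=\int_0^1\dd y\,\Big[r(y),\frac{\lambda^2}2d-\frac{\lambda^3}{12}k\Big]
+\frac14\int_0^1\dd y\int_0^1\dd y'\,(\lambda-\lambda')\min(\lambda,\lambda')\,[r(y),r(y')].
\label{eq:Q}
\end{equation}

To derive this, let $\epsilon(\sigma)=J_0(bm)-\Theta(-\sigma)$, and let $\epsilon_1$ and $\epsilon_2$ be its first and second primitives vanishing at $-\infty$. They also vanish at $+\infty$, because $\psi_1(u)=O(u^2)$. With $\chi_\lambda(s)=\Theta(s)\Theta(\lambda-s)+\epsilon(s-\lambda)$, the first-order terms are
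\[
\delta G^{(1)}=\int\dd y\,r\,\chi_\lambda(s)+\frac k2\,\epsilon_1(s),\qquad
U^{(1)}=s\,d+s\,\Theta(-s)\int\dd y\,r-\Theta(s)\,\frac{s^2k}4 .
\]
The second order of eq.~(\ref{eq:M}) contains
\[
\mathcal Q=\int\dd s\,[\delta G^{(1)},U^{(1)}]+\frac14\iint\dd s\,\dd s'\,{\rm sgn}(s-s')\,[\delta G^{(1)}(s),\delta G^{(1)}(s')].
\]
The weights of $[r,d]$, $[r,k]$ and $[r(y),r(y')]$ are therefore, in this order,
\begin{gather*}
\int\dd s\,s\chi_\lambda,\qquad\quad
-\frac14\int_0^\infty\dd s\,s^2\chi_\lambda-\frac12\int_{-\infty}^0\dd s\,s\,\epsilon_1+\frac12\int\dd s\,\chi_\lambda\epsilon_2,\\
\frac12\int_{-\infty}^0\dd s\,s\,(\chi_\lambda-\chi_{\lambda'})+\frac14\iint\dd s\,\dd s'\,{\rm sgn}(s-s')\,\chi_\lambda(s)\chi_{\lambda'}(s').
\end{gather*}
The step functions alone give eq.~(\ref{eq:Q}). After integration by parts, the terms containing $\epsilon$ cancel through the identities
\[
\int\dd s\,\epsilon(s)\epsilon_1(s+t)=\epsilon_2(-t)-\epsilon_2(t),\qquad
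\int\dd s\,\epsilon(s)\epsilon_2(s+t)=\int_t^\infty\!\epsilon_2-\int_{-\infty}^{-t}\!\epsilon_2 .
\]
The first is the Fourier transform of $\Phi(u)\Phi(-u)=1$, and the second is its integral.

\paragraph{Splitting kernels.}
The relation $hMZ=\cC$ gives
\[
Z^{(1)}=\cC^{(1)}-M^{(1)}-h^{(1)},\qquad
Z^{(2)}=\cC^{(2)}-M^{(2)}-h^{(2)}-h^{(1)}M^{(1)}-(h^{(1)}+M^{(1)})Z^{(1)},
\]
with $h^{(n)}$ fixed by $\sum_iZ^{(n)}_{ij}(2)=0$. For $z<1$, the condition $P^\PB=P^Z$ then gives $R^{(1)}=P^{(1)}$ and
\begin{align}
R^{(2)}&=P^{(2)}-\beta_0\cC^{(1)}+[Z^{(1)},P^{(1)}],\label{eq:R2}\\
R^{(3)}&=P^{(3)}-\beta_1Z^{(1)}-2\beta_0Z^{(2)}+[Z^{(2)},P^{(1)}]+Z^{(1)}P^{(2)}-P^{Z(2)}Z^{(1)}\nonumber\\
&\quad-2\beta_0\lambda R^{(2)}-(\beta_1\lambda+\beta_0^2\lambda^2)R^{(1)},\label{eq:R3}
\end{align}
where $P^{Z(2)}=P^{(2)}-\beta_0Z^{(1)}+[Z^{(1)},P^{(1)}]$. Products of matrices are Mellin convolutions, while the powers of $\lambda$ multiply pointwise.

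In non-singlet channels these expressions reduce to
\begin{align}
R^{(2)}&=P^{(2)}-2\beta_0C_F(1-z),\nonumber\\
R^{(3)}&=P^{(3)}-\beta_1\cC^{(1)}-2\beta_0\Big(\cC^{(2)}-\frac12\cC^{(1)}\otimes\cC^{(1)}\Big)-2\zeta_2\beta_0^2R^{(1)} .
\label{eq:ns}
\end{align}
All explicit powers of $\lambda$ have cancelled, as Sec.~\ref{sec:all} requires. The pole of $R^{(3)}$ at $z=1$ has coefficient $\Gamma^{(3)}-2\beta_0K^{(2)}-8\zeta_2\beta_0^2C_F$, in agreement with eq.~(\ref{eq:k3}).

\paragraph{Normalization.}
At one loop $h^{(1)}_j=\sum_i\cC^{(1)}_{ij}(2)-\int_0^1\dd y\,\lambda\,v^{(1)}_j$. The matching coefficients are \cite{ESV}
\[
\cC^{(1)}_{qq}=C_F[2y-\zeta_2\delta(y)],\quad \cC^{(1)}_{qg}=2zy,\quad \cC^{(1)}_{gq}=2C_Fz,\quad \cC^{(1)}_{gg}=-\zeta_2C_A\delta(y),
\]
and the one-loop kernels give
\[
v^{(1)}_q=-6C_Fz,\qquad v^{(1)}_g=4C_A(y^3-2y^2+3y-2)+2n_fz(z^2+y^2).
\]
Integrating, we find
\begin{equation}
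h^{(1)}_q=C_F(10-\zeta_2),\qquad h^{(1)}_g=C_A\Big(\frac{203}{18}-\zeta_2\Big)-\frac{35}{18}n_f .
\end{equation}
With $H^{(1)}=C_F(14\zeta_2-16)$ \cite{LiZhu}, the factor that multiplies the Born cross section and the two PB TMDs is
\begin{equation}
Hh_q^2=1+\frac{\alpha_s(Q)}{2\pi}\,C_F\,(2+\pi^2)+O(\alpha_s^2).
\end{equation}
Its next term follows from eqs.~(\ref{eq:hZ}) and (\ref{eq:M2}). For NNLL accuracy it is enough to keep $R^{(1)}$, $R^{(2)}$, $k^{(3)}$, $p^{(1)}$, $h^{(1)}$ and $Z^{(1)}$.

\section{Conclusions}

We solved the angular-ordered PB equation with a dynamical resolution scale at leading power. Strict angular ordering fails at NNLL for every kernel of the form (\ref{eq:class}), by a constant proportional to $\zeta_2\beta_0$. Once the recoil is corrected as in eq.~(\ref{eq:drift}) and its higher-order extension (\ref{eq:kp}), the same branching process reproduces the CSS TMDs to all orders, including the matching coefficients and quark-gluon mixing. This extends the PB description of the DY spectrum from the NNLL form factor to the complete leading-power cross section at N$^3$LL.

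The results are analytic, and no numerical implementation or fit is presented. They concern the TMDs, inclusive over the emitted radiation, and do not cover power corrections, heavy quark thresholds or matching at large $q_\perp$. Like the $\overline{\rm MS}$ kernels beyond one loop, the kernels $R^{(n)}$ need not be positive, so a Monte Carlo implementation may need weights. The iTMDs are in the scheme defined by $Z$, and a fit to collinear data has to use coefficient functions transformed to that scheme.

\end{document}
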